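\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\dd}{\mathsf{d}}
\newcommand{\Rd}{\mathbb R^{\mathsf{d}}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Wiggle--repetitivity and unique ergodicity]{Unique ergodicity of\\
almost linearly wiggle--repetitive Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frettl\"oh and Richard proved that an almost linearly wiggle--repetitive point
set has a uniquely ergodic hull, both for translations and for Euclidean
motions. We give a short proof which treats these two groups, and all groups
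between them, at once. It consists of removing one ball from a larger ball and
applying the Krylov--Bogolyubov construction to the remainder. It needs no box
decompositions, no weight functions and no ergodic theorem. It also shows that
a linear repetitivity bound along a sequence of radii is sufficient.
\end{abstract}

\maketitle

\section{Point Sets and Invariant Measures}\label{sec:intro}

If the patterns of a point set recur quickly, then all large regions of the set
should have nearly the same statistics. To express this dynamically, fix $c>0$
and let $\mathcal P$ be the space of subsets of $\Rd$ in which distinct points
are at distance at least $c$. Let $T$ be a group of Euclidean motions containing
all translations, so that $T=\Rd\rtimes H$ for a subgroup $H$ of $O(\dd)$. The
extreme cases are $T=\Rd$ and $T=E(\dd)$. The \emph{hull} of $P\in\mathcal P$ is
\begin{displaymath}
X_P:=\overline{\{h(P-x)\,|\,h\in H,\ x\in\Rd\}}.
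\end{displaymath}
It is \emph{uniquely ergodic w.r.t.~$T$} if it carries exactly one
$T$--invariant Borel probability measure. The closure refers to the
\emph{local rubber metric}
\begin{displaymath}
\begin{split}
d_{LR}(Q,Q'):=\min\Big\{\tfrac1{\sqrt2},\ \inf\big\{\varepsilon>0\,|\,
&Q\cap B_{1/\varepsilon}\subseteq(Q')_\varepsilon\text{ and}\\
&Q'\cap B_{1/\varepsilon}\subseteq(Q)_\varepsilon\big\}\Big\}.
\end{split}
\end{displaymath}
Throughout, $B_r(x)$ is the closed ball with radius $r$ and center $x$, we
abbreviate $B_r=B_r(0)$, and $(Q)_\varepsilon$ is the open
$\varepsilon$--neighbourhood of $Q$. We take as known the two facts underlying
this setup: $(\mathcal P,d_{LR})$ is a compact metric space, and the action
$E(\dd)\times\mathcal P\to\mathcal P$ is continuous, see \cite[Section~2.1]{MR}.

Let us recall what is known for $T=\Rd$. Lagarias and Pleasants
\cite[Thm~6.1]{LP} established uniform pattern frequencies, and thereby unique
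ergodicity, for linearly repetitive Delone sets. Damanik and Lenz
\cite[Cor~4.6]{DL} deduced unique ergodicity from a uniform subadditive ergodic
theorem for functions on boxes. Another proof uses tower systems
\cite[Cor~3.7]{AC}. For linearly recurrent subshifts, one can bound the measures
of cylinder sets \cite[Prop~13]{Du} and apply a criterion of Boshernitzan
\cite{Bo}. All these results concern exact repetitions and finite local
complexity.

Frettl\"oh and Richard allowed the points in a copy of a pattern to be slightly
displaced \cite[Thm~4.8]{FR}. In their main result
\cite[Thms~5.4 and~5.6]{FR}, the copy may in addition be slightly rotated. It
states that this \emph{almost linear wiggle--repetitivity} implies unique
ergodicity w.r.t.~$\Rd$ and w.r.t.~$E(\dd)$. The proof extends the method of
\cite{DL}. It passes through a convergence theorem for weight functions on boxes
\cite[Prop~4.4]{FR}, minimality of the hull, the uniform ergodic theorem, volume
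estimates for rotated boxes and, for $E(\dd)$, an approximation of balls by
unions of boxes. The case without rotations has since been developed in two
directions. Smilansky and Solomon \cite[Thm~1.2]{SS} obtain discrepancy bounds,
again from box decompositions. Beckus, Hartnick and Pogorzelski
\cite[Thm~1.3]{BHP} treat unimodular amenable groups, with Ornstein--Weiss
quasi--tilings in the role of box decompositions.

In this article we reprove the main result of \cite{FR} without any of those
tools, see Theorem~\ref{thm:main}. The idea is as follows. Let $a$ and $b$ be
the supremum and the infimum of the integrals of a continuous function against
invariant probability measures. At every scale there is a ball on which the
average of the function along the orbit of $P$ is essentially at least $a$. By
repetitivity, this ball contains a smaller ball, filling a fixed fraction of its
volume, on which the average is essentially at most $b$. If $b<a$, then the
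average over the rest of the large ball exceeds $a$ by a fixed amount. This is
impossible at large scales: the rest has a small boundary, so averages over it
accumulate only at invariant measures.

Placing a region of low average inside a larger one is the central idea of
\cite[Thm~5.1]{LP} and \cite[Thm~1]{DL}, and it is also used in \cite{FR,SS}.
There the complement of the small box is tiled by further boxes, in order to
compare extremal averages at different scales. Our simplification is to leave
the complement in one piece and to compare it with invariant measures. As
nothing has to be tiled, we may work with balls, which rotations preserve. The
remaining ingredients are familiar. Lemma~\ref{lem:close} is a version for balls
of estimates in the proofs of \cite[Cor~4.6]{DL} and
\cite[Lemmas~4.2 and~5.3]{FR}, and averaging over $H$ occurs in
\cite[Lemma~4.7]{FR}. Lemma~\ref{lem:KB} is the construction of Krylov and
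Bogolyubov \cite{KB}, and comparisons as in Lemma~\ref{lem:between} are standard
in ergodic optimisation \cite{J}. We prove all three lemmas. The argument gives
unique ergodicity only, and does not recover the subadditive theorems of
\cite{DL,FR,BHP} or the error terms of \cite{LP,SS}.

Section~\ref{sec:wiggle} recalls almost linear wiggle--repetitivity and relates
it to ball averages. Section~\ref{sec:ue} contains the proof of unique
ergodicity. In Section~\ref{sec:relaxed} we read off from that proof how the
hypothesis can be weakened.

\section{Wiggle--Repetitivity and Ball Averages}\label{sec:wiggle}

We measure distances in $O(\dd)$ by the operator norm. For $Q,Q'\in\mathcal P$
and $r,\varepsilon>0$, write $Q\sim_{r,\varepsilon}Q'$ if there are
$\rho,\rho'\in O(\dd)$, both at distance less than $\varepsilon$ from the
identity, such that
\begin{equation}\label{eq:sim}
(\rho Q)\cap B_r\subseteq(\rho'Q')_\varepsilon,\qquad
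(\rho'Q')\cap B_r\subseteq(\rho Q)_\varepsilon.
\end{equation}
Thus $P-x\sim_{r,\varepsilon}P-y$ says that the patterns of $P$ in $B_r(x)$ and
in $B_r(y)$ nearly match, after small rotations about their centers.

\begin{definition}\label{def:alwr}
$P\in\mathcal P$ is \emph{almost linearly wiggle--repetitive} if for every
$\varepsilon>0$ there is $K=K(\varepsilon)\ge2$ such that all sufficiently large
$r$ have the following property.
\begin{itemize}
\item[(R)] For every $x\in\Rd$ and every ball $D$ of radius $Kr$, there is
$y\in\Rd$ with $B_r(y)\subseteq D$ and $P-x\sim_{r,\varepsilon}P-y$.
\end{itemize}
\end{definition}

\begin{remark}
This is \cite[Def~5.1]{FR} with the notation unwound. Since $\varepsilon$ is
arbitrary, it does not matter which compatible metric on $O(\dd)$ is used, nor
whether the inequalities involving $\varepsilon$ are strict. Property (R)
persists when $K$ is increased, so $K\ge2$ is no restriction. Nothing is assumed
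about the growth of $K(\varepsilon)$ as $\varepsilon\to0$.
\end{remark}

\begin{example}
Almost linear repetitivity w.r.t.~$\Rd$ is the special case $\rho=\rho'=\id$.
Point sets derived from pinwheel tilings satisfy Definition~\ref{def:alwr}, and
for them the rotations are needed, see \cite[Thm~2.17 and Remark~5.2]{FR}.
\end{example}

Let $C(\mathcal P)$ denote the continuous real--valued functions on
$\mathcal P$. For $f\in C(\mathcal P)$ define the \emph{ball average}
$A_rf\in C(\mathcal P)$ by
\begin{displaymath}
A_rf(Q):=\frac1{\vol(B_r)}\int_{B_r}f(Q-u)\,\mathrm du.
\end{displaymath}
For $\rho\in O(\dd)$ we have $\rho Q-u=\rho(Q-\rho^{-1}u)$ and $\rho B_r=B_r$.
Hence
\begin{equation}\label{eq:rot}
A_rf(\rho Q)=A_r(f\circ\rho)(Q).
\end{equation}

\begin{lemma}\label{lem:close}
Let $f\in C(\mathcal P)$ and $\eta>0$. Then there are $\varepsilon>0$ and
$r_0>0$ such that $|A_rf(Q)-A_rf(Q')|\le\eta$ whenever $r\ge r_0$ and
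$Q\sim_{r,\varepsilon}Q'$.
\end{lemma}

\begin{proof}
The map $(\rho,S)\mapsto f(\rho S)$ is uniformly continuous on the compact space
$O(\dd)\times\mathcal P$. Choose $\varepsilon>0$ such that
$\|f\circ\rho-f\|_\infty\le\eta/4$ for $\|\rho-\id\|<\varepsilon$, and such that
$|f(S)-f(S')|\le\eta/4$ for $d_{LR}(S,S')\le\varepsilon$.

Let $Q\sim_{r,\varepsilon}Q'$ with $r>1/\varepsilon$, and put $S=\rho Q$ and
$S'=\rho'Q'$ as in \eqref{eq:sim}. By \eqref{eq:rot},
\begin{equation}\label{eq:turn}
|A_rf(S)-A_rf(Q)|\le\eta/4,\qquad |A_rf(S')-A_rf(Q')|\le\eta/4.
\end{equation}
If $|u|\le r-1/\varepsilon$, then $B_{1/\varepsilon}(u)\subseteq B_r$, so that
\eqref{eq:sim} gives $d_{LR}(S-u,S'-u)\le\varepsilon$. Using the trivial bound
for all other $u\in B_r$, we get
\begin{displaymath}
|A_rf(S)-A_rf(S')|\le\frac\eta4
+2\|f\|_\infty\Big(1-\Big(1-\frac1{\varepsilon r}\Big)^{\dd}\Big).
\end{displaymath}
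The right hand side is at most $\eta/2$ for large $r$. Adding \eqref{eq:turn}
proves the lemma.
\end{proof}

\section{Punctured Balls and Unique Ergodicity}\label{sec:ue}

Fix $P\in\mathcal P$ and $T=\Rd\rtimes H$, and let $\mathcal M$ be the set of
$T$--invariant Borel probability measures on $X_P$. We regard measures on $X_P$
as measures on $\mathcal P$ and write $\mu(f)=\int f\,\mathrm d\mu$. By
continuity of the action, passing from $H$ to its closure changes neither $X_P$
nor $\mathcal M$. We therefore assume that $H$ is compact, with Haar probability
measure $\mathrm dh$. For $f\in C(\mathcal P)$ and a bounded Borel set
$F\subseteq\Rd$ of positive volume, put
\begin{displaymath}
\bar f(Q):=\int_Hf(hQ)\,\mathrm dh,\qquad
m_F(f):=\frac1{\vol(F)}\int_F\bar f(P-x)\,\mathrm dx.
\end{displaymath}
For $T=\Rd$ we simply have $\bar f=f$. In general, as $\mathrm dh$ is left and
right invariant, $\bar f$ is an $H$--invariant continuous function, and $m_F$ is
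an $H$--invariant probability measure on $X_P$. For balls,
\begin{equation}\label{eq:ball}
m_{B_r(x)}(f)=A_r\bar f(P-x).
\end{equation}
The next two lemmas hold for every $P\in\mathcal P$.

\begin{lemma}\label{lem:KB}
Let $K\ge2$ and $r_n\to\infty$, and let $C_n\subseteq D_n$ be balls of radii
$r_n$ and $Kr_n$. Then a subsequence of $(m_{D_n\setminus C_n})_n$ converges
weakly to a measure in $\mathcal M$. In particular, $\mathcal M\ne\varnothing$.
\end{lemma}

\begin{proof}
Put $F_n=D_n\setminus C_n$. As $X_P$ is a compact metric space, a subsequence of
$(m_{F_n})_n$ converges weakly to a probability measure $\nu$ on $X_P$, which is
again $H$--invariant. Fix $f\in C(\mathcal P)$ and $t\in\Rd$, and let
$f_t(Q)=f(Q-t)$. Since $f_t(h(P-x))=f(h(P-x-h^{-1}t))$, integrating first over
$x$ and then over $h$ yields
\begin{displaymath}
|m_{F_n}(f_t)-m_{F_n}(f)|\le\|f\|_\infty\sup_{|u|=|t|}
\frac{\vol\big((F_n+u)\,\triangle\,F_n\big)}{\vol(F_n)}.
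\end{displaymath}
The symmetric difference lies within distance $|t|$ of the two spheres
$\partial C_n$ and $\partial D_n$. Its volume is therefore
$\mathcal O(r_n^{\dd-1})$, wherever $C_n$ is placed in $D_n$, whereas
$\vol(F_n)=(K^\dd-1)r_n^\dd\,\vol(B_1)$. Hence $\nu(f_t)=\nu(f)$, and
$\nu\in\mathcal M$.
\end{proof}

\begin{lemma}\label{lem:between}
For all $\mu\in\mathcal M$, $f\in C(\mathcal P)$ and $r>0$ we have
\begin{displaymath}
\inf_{x\in\Rd}m_{B_r(x)}(f)\le\mu(f)\le\sup_{x\in\Rd}m_{B_r(x)}(f).
\end{displaymath}
\end{lemma}

\begin{proof}
Let $g=A_r\bar f$. By \eqref{eq:rot} and \eqref{eq:ball} we have
$g(h(P-x))=m_{B_r(x)}(f)$ for all $h\in H$ and $x\in\Rd$. So $g$ lies between
the two bounds on the orbit of $P$, and by continuity on all of $X_P$. Finally,
$\mu(g)=\mu(f)$ by Fubini's theorem and invariance of $\mu$.
\end{proof}

\begin{theorem}\label{thm:main}
If $P\in\mathcal P$ is almost linearly wiggle--repetitive, and if $T$ is any
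group with $\Rd\subseteq T\subseteq E(\dd)$, then the hull $X_P$ is uniquely
ergodic w.r.t.~$T$.
\end{theorem}

\begin{remark}
The cases $T=\Rd$ and $T=E(\dd)$ are \cite[Thm~5.4]{FR} and
\cite[Thm~5.6]{FR}. For almost linearly repetitive $P$ one recovers
\cite[Thm~4.8]{FR}.
\end{remark}

\begin{proof}
By Lemma~\ref{lem:KB}, $\mathcal M$ is non--empty. Fix $f\in C(\mathcal P)$ and
put
\begin{displaymath}
a:=\sup_{\mu\in\mathcal M}\mu(f),\qquad b:=\inf_{\mu\in\mathcal M}\mu(f).
\end{displaymath}
Since continuous functions separate measures, it suffices to show $a\le b$.

Let $\eta>0$. Take $\varepsilon$ and $r_0$ from Lemma~\ref{lem:close}, applied
to $\bar f$ and $\eta$. For this $\varepsilon$, take $K\ge2$ and radii
$r_n\ge r_0$ which tend to infinity and satisfy (R). By
Lemma~\ref{lem:between}, there are balls $D_n$ of radius $Kr_n$ and points $x_n$
such that
\begin{displaymath}
m_{D_n}(f)\ge a-\tfrac1n,\qquad m_{B_{r_n}(x_n)}(f)\le b+\eta.
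\end{displaymath}
By (R), the ball $D_n$ contains a ball $C_n=B_{r_n}(y_n)$ with
$P-x_n\sim_{r_n,\varepsilon}P-y_n$. Lemma~\ref{lem:close} and \eqref{eq:ball}
give $m_{C_n}(f)\le b+2\eta$. The ratio
$\theta:=\vol(C_n)/\vol(D_n)=K^{-\dd}$ does not depend on $n$, and
\begin{displaymath}
m_{D_n}(f)=\theta\,m_{C_n}(f)+(1-\theta)\,m_{D_n\setminus C_n}(f).
\end{displaymath}
By Lemma~\ref{lem:KB}, a subsequence of $m_{D_n\setminus C_n}(f)$ converges to
$\nu(f)\le a$ for some $\nu\in\mathcal M$. Along this subsequence we obtain
\begin{displaymath}
a\le\theta(b+2\eta)+(1-\theta)a.
\end{displaymath}
As $\theta>0$, this says $a\le b+2\eta$. The constant $K$ has dropped out, and
letting $\eta\to0$ completes the proof.
\end{proof}

\section{Relaxed Versions of Wiggle--Repetitivity}\label{sec:relaxed}

The above proof uses (R) at one scale at a time, and it applies
Lemma~\ref{lem:close} only to $H$--invariant functions. This allows us to weaken
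the hypothesis in two ways.

\begin{theorem}\label{thm:relaxed}
For $T=\Rd\rtimes H$, Theorem~\ref{thm:main} remains true after both of the
following changes to Definition~\ref{def:alwr}.
\begin{itemize}
\item[i)] Property {\rm(R)} is required only for an unbounded set of radii,
which may depend on $\varepsilon$.
\item[ii)] The maps $\rho,\rho'$ in \eqref{eq:sim} are required only to lie at
distance less than $\varepsilon$ from $H$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) For subshifts, it goes back to Boshernitzan \cite{Bo} that control along a
sequence of scales suffices for unique ergodicity.

(ii) By ii), almost linear repetitivity w.r.t.~$T$ in the sense of
\cite[Def~3.13]{FR} implies unique ergodicity w.r.t.~$T$. In particular, for
$T=E(\dd)$ the copies of a pattern may have arbitrary orientations.
\end{remark}

\begin{proof}
The proof of Theorem~\ref{thm:main} uses (R) only along the sequence $(r_n)_n$,
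which is chosen after $\varepsilon$. This accounts for i). Closeness of
$\rho,\rho'$ to the identity is used only to obtain \eqref{eq:turn} for the
function $\bar f$. If $\|\rho-h\|<\varepsilon$ for some $h\in H$, then
$\|h^{-1}\rho-\id\|<\varepsilon$ and $\bar f\circ\rho=\bar f\circ(h^{-1}\rho)$.
Hence we still have $\|\bar f\circ\rho-\bar f\|_\infty\le\eta/4$, and likewise
for $\rho'$. So \eqref{eq:turn} remains valid for $\bar f$, which accounts
for ii).
\end{proof}

\begin{example}
Already i) enlarges the class of point sets. Let $P\subseteq\mathbb Z$ be the
set of positions of the letter $1$ in a two--sided Sturmian sequence, and let
$q_k$ be the continued fraction denominators of its slope. Let $R(n)$ be the
least length such that every factor of that length contains every factor of
length $n$. By \cite{MH},
\begin{displaymath}
R(n)=q_{k+1}+q_k+n-1\qquad(q_k\le n<q_{k+1}).
\end{displaymath}
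For $n=q_{k+1}-1$ and large $k$ this gives $R(n)\le3n$, so
Theorem~\ref{thm:relaxed} applies for every irrational slope. On the other hand,
for $\varepsilon<1/2$ the relation $P-x\sim_{r,\varepsilon}P-y$ forces the two
patterns to agree, away from their endpoints, up to an integer translation.
Hence Definition~\ref{def:alwr} would imply $R(n)=\mathcal O(n)$. This fails
along $n=q_k$ if the slope has unbounded partial quotients.
\end{example}

\end{document}
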